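\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Wheeler-De Witt limit of loop quantum cosmology\\ with a massive scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large volume behaviour of the exact, polynomially bounded solutions of flat isotropic loop quantum cosmology with a massive scalar field, where the constraint does not separate. No adiabatic ansatz or slow variation is assumed. The analysis covers the standard and Thiemann regularizations, from the fixed lattice to the improved dynamics. In each oscillator level of the field, the slow part of a solution tends to two explicit waves, and for every mass there are exact solutions in which these waves occur. For a holonomy length proportional to $p^{-\alpha}$, the usual Wheeler-De Witt equation reproduces the waves if and only if $\alpha>1/8$. Otherwise a fourth derivative restores the agreement, for exactly one value of its coefficient. We also give the action of the fourth-order equation.
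\end{abstract}

\noindent I. \underline{Introduction}.

In loop quantum cosmology (lqc) the hamiltonian constraint is a difference equation, from which the Wheeler-De Witt equation should emerge at large volume [1, 2]. Henriques [3] examined this limit for a flat universe with a massive scalar field, quantizing the two terms of the gravitational hamiltonian separately, as in Thiemann's construction. Replacing differences by derivatives, he obtained a Wheeler-De Witt equation with an additional fourth derivative. He integrated it with the field held in its instantaneous ground state, and found an action for its second-order part. Whether the solutions of the discrete equation approach those of the differential one was not established.

The fixed lattice of [1-3] has since been superseded by the improved dynamics [4], in which Thiemann's construction has also been carried out [5, 6]. Convergence of solutions is now known in several models where the constraint separates. These include the massless scalar field, in the standard [7, 8] and modified [6, 9] regularizations, and radiation [10]. Saini and Singh [11] studied stability with frozen coefficients. Nelson and Sakellariadou [12] treated general lattice refinements, assuming slow variation and a matter hamiltonian that scales as a single power of the volume. For a field with a potential, most detailed work still uses effective equations (see the recent review [13]). We know of no proof of the limit in that case.

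The difficulty is that the eigenfunctions of a massive field depend on the volume, so that the difference operator couples infinitely many of them. The coupling is unbounded and is not summable over the volume. Moreover, at any given volume the high levels are classically forbidden. The finite transfer matrices of the separable models are therefore not available. Expansions in these eigenfunctions are familiar in ordinary quantum cosmology [14, 15], as approximations or formal series.

Here we prove three results on the coupled system. Theorem 1 gives, level by level and with an error bound, the large volume form of every polynomially bounded solution. Theorem 2 shows that exact solutions with prescribed asymptotic amplitudes exist. Theorem 3 decides which Wheeler-De Witt equation they obey. For the model of [3] a fourth derivative is indeed needed, but the factor $1+\gamma^2$ in its coefficient has to be replaced by $\frac43+\gamma^2$, where $\gamma$ is the Barbero-Immirzi parameter. The action for this term, left open in [3], is given in section IV.

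\bigskip

\noindent II. \underline{The quantum evolution equation}.

\noindent IIa. The scalar field and its levels.

Let $p$ be the triad variable and let the holonomy length be $\bar\mu\propto p^{-\alpha}$, with $0\le\alpha\le1/2$. The constraint shifts a variable $\nu\propto p^{1+\alpha}$, which we normalize to have unit steps. We put
\begin{equation}
\beta=\frac{1+4\alpha}{2+2\alpha},\qquad \sigma=2-\beta,\qquad \tau=2-2\beta . \tag{1}
\end{equation}
The volume is proportional to $\nu^\sigma$. The fixed lattice has $\beta=1/2$ and the improved dynamics has $\beta=1$.

A \emph{symbol of order} $d$ is a smooth function, defined for large $s$, with $g^{(j)}(s)=O(s^{d-j})$ for all $j$. We write $O(s^{-\infty})$ for decay faster than any power. The matter hamiltonian, divided by $\nu^\beta$, is $K+U$, where
\begin{equation}
K=A(\nu)\,p_\phi^2,\qquad U=B(\nu)\,W(\phi),\qquad p_\phi=-i\,d/d\phi . \tag{2}
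\end{equation}
We assume that $A,B>0$ and that $2\nu^2A-1$ and $\nu^{-\tau}B-1$ are symbols of order $-2$. This allows for inverse volume corrections. Constant factors are absorbed into $\phi$ and $W$. The potential is real and smooth, with
\begin{equation}
W(\phi)=\tfrac12m^2\phi^2+W_3\phi^3+O(\phi^4)\ \ (\phi\to0),\qquad m>0,\qquad |W|\le Ce^{C|\phi|}. \tag{3}
\end{equation}
Thus the quadratic, Starobinsky and axion potentials are all included.

Let $h_n(x)$ be the normalized Hermite functions of $\frac12(-\partial_x^2+m^2x^2)$, with eigenvalues $E_n=m(n+\frac12)$. The operator $\Gamma=\frac12(x\partial_x+\frac12)$ generates the unitary dilations $(\nu^{\sigma\Gamma}h)(\phi)=\nu^{\sigma/4}h(\nu^{\sigma/2}\phi)$. For a wave function $\Psi(\nu)\in L^2(\mathbb R,d\phi)$ we define the level amplitudes
\begin{equation}
u(\nu)=\nu^{-\sigma\Gamma}\Psi(\nu),\qquad u_n(\nu)=\langle h_n,u(\nu)\rangle . \tag{4}
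\end{equation}
This is only a change of basis. Note that $\Gamma$ connects the level $n$ to $n\pm2$, and $x^3$ connects it to $n\pm1$ and $n\pm3$. Neither has diagonal elements.

\medskip

\noindent IIb. The discrete equation.

For $f(\theta)=\sum_jf_je^{ij\theta}$ we write $(f(D)\Psi)(\nu)=\sum_jf_j\Psi(\nu+j)$. The equation to be studied, on the sites $\nu_0,\nu_0+1,\dots$ with $\nu_0>0$, is
\begin{equation}
(P\Psi)(\nu)\equiv\sum_{|j|\le r}\bigl(F_j+e_j(\nu)\bigr)\Psi(\nu+j)-(K+U)\Psi(\nu)=0 . \tag{5}
\end{equation}
The $e_j$ are real symbols of order $-2$, and the $F_j$ are the Fourier coefficients of
\begin{equation}
F(\theta)=4\sin^2\frac\theta2\Bigl(1-\lambda\sin^2\frac\theta2\Bigr)=\theta^2-\kappa\theta^4+O(\theta^6),\qquad \kappa=\frac{1+3\lambda}{12}. \tag{6}
\end{equation}
The standard regularization has $\lambda=0$, $r=1$. Thiemann's has $\lambda=1+\gamma^2$, $r=2$. In the latter case $F$ has, besides its double zero at $0$, simple zeros at $\pm\theta_*$, where $0<\theta_*<\pi$ and $\sin^2(\theta_*/2)=1/\lambda$.

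We check that the two main models have this form. In equation (20) of [3], with $V_\mu=(\gamma l_{pl}^2\mu/6)^{3/2}$ and $l_{pl}^2=8\pi G$, put
\[
\nu=\mu/4\mu_0,\qquad \Psi=(V_{\mu+\mu_0}-V_{\mu-\mu_0})\psi_\mu .
\]
The coefficients $D_\mu$ of that equation are products, or averages of products, of two translates of $d_\pm(\mu+\mu_0)-d_\pm(\mu-\mu_0)$, where
\[
d_\pm(\mu)=(V_{\mu+\mu_0}-V_{\mu-\mu_0})\,|V_{\mu\pm4\mu_0}-V_\mu|=\tfrac1{12}\mu_0^2\gamma^3l_{pl}^6\,\mu+{\rm const}+O(1/\mu).
\]
These are convergent series in $1/\mu$. Hence each $D_\mu$ equals $\mu_0^6\gamma^6l_{pl}^{12}/36$ up to a symbol of order $-2$. Up to such terms, the gravitational operator is $3F(D)/(l_{pl}^2\gamma^3\mu_0^3)$ with $\lambda=1+\gamma^2$. The matter coefficients give $A\propto\nu^{-2}$ and $B\propto\nu$, with relative corrections of order $-2$. So we have (5) with $\beta=1/2$. (We take the relative sign of gravity and matter from equation (29) of [1]. It agrees with equation (23) of [3], but is printed reversed in its equation (20).)

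In the improved dynamics we use the operator (22) of [6], with $\nu=v/4=1,2,\dots$ and $\Psi=\nu\psi$, and add the potential. The result is (5) with $\beta=1$ and
\begin{equation}
F_j+e_j(\nu)=F_j\,\frac{\nu+j/2}{\sqrt{\nu(\nu+j)}}, \tag{7}
\end{equation}
the terms with $\nu+j\le0$ being absent. This matrix is symmetric. With $\lambda=0$ it gives the standard model.

We call $\Psi$ a \emph{tempered solution} if it satisfies (5) for large $\nu$, as a distribution in $\phi$, and $\|\Psi(\nu)\|=O(\nu^{R_0})$ for some $R_0$.

\bigskip

\noindent III. \underline{The large volume limit}.

\noindent IIIa. The asymptotic form of the solutions.

For $\chi\in C_c^\infty(\mathbb R)$ and a polynomially bounded sequence $u$, extended by zero below $\nu_0$, define a smooth function of the real variable $s$ by
\begin{equation}
\chi[u](s)=\sum_\nu\check\chi(s-\nu)\,u(\nu),\qquad \check\chi(s)=\frac1{2\pi}\int\chi(\theta)e^{i\theta s}d\theta . \tag{8}
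\end{equation}
This filter keeps the frequencies in the support of $\chi$. Fix $\chi_0$ equal to $1$ near $0$ and supported in an interval containing no other zero of $F$. The \emph{slow part} of the level $n$ is $y_n=\chi_0[u_n]$. We also define
\begin{equation}
k_n(s)=E_n^{1/2}s^{-\beta/2}\Bigl(1+\frac\kappa2E_ns^{-\beta}\Bigr),\qquad S_n(s)=\int_1^sk_n , \tag{9}
\end{equation}
and $\delta=\min(1-\beta/2,\ 5\beta/2-1)$. Thus $\delta=1/4$ for the fixed lattice and $\delta=1/2$ for the improved dynamics.

\medskip

\noindent\textbf{Theorem 1.} \emph{Let $\Psi$ be a tempered solution.}

\emph{(a) For each $n$ there are constants $a_n^\pm$, linear in $\Psi$, such that}
\begin{equation}
y_n(s)=k_n^{-1/2}\bigl[a_n^+e^{iS_n}+a_n^-e^{-iS_n}+O(s^{-\delta})\bigr]. \tag{10}
\end{equation}
\emph{If all the $a_n^\pm$ vanish, then every $y_n$ is $O(s^{-\infty})$.}

\emph{(b) If $\lambda=0$, then $u_n(\nu)=y_n(\nu)+O(\nu^{-\infty})$.}

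\emph{(c) If $\lambda>1$ and $\beta<1$, there are constants $b_n^\pm$ such that}
\begin{equation}
u_n(\nu)=y_n(\nu)+b_n^+e^{i\Sigma_n}+b_n^-e^{-i\Sigma_n}+O(\nu^{-\min(1-\beta,\,\beta/2)}), \tag{11}
\end{equation}
\emph{where, with $f_1=F'(\theta_*)$ and $f_2=F''(\theta_*)$,}
\[
\Sigma_n'(s)=\theta_*+\frac{E_n}{f_1}s^{-\beta}-\frac{f_2E_n^2}{2f_1^3}s^{-2\beta}.
\]

The error constants may depend on $n$ and $\Psi$. Since $k_n^{-1/2}$ grows as $s^{\beta/4}$, the fast waves in (11) become negligible in every level with $(a_n^+,a_n^-)\ne0$. For such levels in the model of [3], pre-classicality is therefore a consequence of the equation. When $\lambda>1$ and $\beta=1$, the fast part corresponds to the de Sitter branch of [6]. We do not describe it, but (10) holds whatever it is.

\medskip

\noindent\emph{Proof.} We pair (5) with $\nu^{\sigma\Gamma}h_n$. We expand $(1+j/\nu)^{-\sigma\Gamma}h_n$ and $W(\nu^{-\sigma/2}x)h_n$ by Taylor's formula, with remainders in $L^2$, as (3) permits. Each term is a finite combination of Hermite functions. Since $\sum_jjF_je^{ij\theta}=-iF'$, we find, for any $L$,
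\begin{align}
F(D)u_n={}&E_n\nu^{-\beta}u_n+\frac{i\sigma}\nu F'(D)(\Gamma u)_n+W_3\nu^{-1-\beta/2}(x^3u)_n\notag\\
&+\sum_{j,l}g_{njl}(\nu)\,u_l(\nu+j)+O(\nu^{-L}). \tag{12}
\end{align}
The sum is finite and the $g_{njl}$ are symbols of order $-2$.

From (8) we have $\chi[f(D)u]=(f\chi)[u]$ and $-i\partial_s\chi[u]=(\theta\chi)[u]$. For a symbol $g$, expanding $g(\nu)$ about $s$ gives
\begin{equation}
\chi[gu]=\sum_{j<j_0}\frac{(-i)^j}{j!}\,g^{(j)}(s)\,\chi^{(j)}[u]+O(s^{-L}) \tag{13}
\end{equation}
when $j_0$ is large enough.

Call $R$ \emph{admissible} on an open interval $I$ if $\chi[u_n]=O(s^R)$ for all $n$ and all $\chi\in C_c^\infty(I)$. The exponent $R_0$ is admissible on every $I$. We shall lower $R$ by a fixed amount, for all levels at once, and repeat.

\emph{Step 1: away from the zeros of $F$.} All the coefficients on the right of (12) have order at most $-\beta$. If $F$ has no zero in $I$, filtering (12) with $\chi/F$ shows that $R-\beta$ is admissible whenever $R$ is. Hence $\chi[u_n]=O(s^{-\infty})$ for every $\chi$ vanishing near the zeros of $F$.

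Suppose now that $I$ contains exactly one zero, and that $\chi_1\in C_c^\infty(I)$ equals $1$ near it. For any $\chi\in C_c^\infty(I)$ we get $\chi[u_n]=\check\chi*\chi_1[u_n]+O(s^{-\infty})$. It is therefore enough to test admissibility on $\chi_1$.

\emph{Step 2: the zero at the origin.} Let $R$ be admissible on an interval $I$ that contains the support of $\chi_0$ and no zero of $F$ other than $0$. We claim that
\begin{equation}
(\theta^l\chi)[u_n]=O(s^{R-l\beta/2}),\qquad l\ge0,\quad \chi\in C_c^\infty(I). \tag{14}
\end{equation}
For $l=2$, filter (12) with the smooth function $\theta^2\chi/F$. The case $l=1$ follows from the inequality $|f'|\le2d^{-1}\sup|f|+\frac12d\sup|f''|$ on an interval of length $d=s^{\beta/2}$. To pass from $l$ to $l+2$, filter with $\theta^{l+2}\chi/F$ and use (13). Each derivative of the filter loses at most $s^{\beta/2}$ and comes with a factor $s^{-1}$. This proves (14).

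Put $q=\min(2,3\beta)=1+\beta/2+\delta$, and note that $q\le1+3\beta/2$. We filter (12) with $\chi_0$, whose derivatives contribute nothing by step 1. By (6) and (14),
\begin{equation}
y_n''+\kappa y_n''''+E_ns^{-\beta}y_n=-\frac{2\sigma}s(\Gamma y')_n-W_3s^{-1-\beta/2}(x^3y)_n+O(s^{R-q}). \tag{15}
\end{equation}
Filtering with $\theta^2\chi_0$ instead gives $y_n''''=-E_ns^{-\beta}y_n''+O(s^{R-q})$. By (15), this equals $E_n^2s^{-2\beta}y_n+O(s^{R-q})$. We may thus replace the left side of (15) by $y_n''+k_n^2y_n$.

Now set
\[
z_n^\pm=\tfrac12e^{\mp iS_n}\bigl(k_n^{1/2}y_n\mp ik_n^{-1/2}y_n'\bigr).
\]
Then $y_n=k_n^{-1/2}(z_n^+e^{iS_n}+z_n^-e^{-iS_n})$, and $z_n^\pm=O(s^\rho)$ with $\rho=R-\beta/4$. Differentiation gives
\[
(z_n^\pm)'=\mp\tfrac i2k_n^{-1/2}e^{\mp iS_n}(y_n''+k_n^2y_n)+\frac{k_n'}{2k_n}e^{\mp2iS_n}z_n^\mp .
\]
Inserting (15), we obtain
\begin{equation}
(z_n^\pm)'=\sum c\,e^{i\Theta}z+O(s^{\rho-1-\delta}). \tag{16}
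\end{equation}
In each term of this finite sum, $z$ is one of the $z_l^\pm$ and $c$ is a symbol of order $-1$. The phase $\Theta$ is, up to sign, either $2S_n$ or $S_l\pm S_n$ with $l\ne n$, because $\Gamma$ and $x^3$ have no diagonal elements. Hence $\Theta'$ is a symbol asymptotic to a non-zero multiple of $s^{-\beta/2}$.

We remove the oscillating terms by an integration by parts, as Harris and Lutz [16] do for finite systems. Equation (16) implies $z'=O(s^{\rho-1})$ for all levels, and $1-\beta/2\ge\delta$. Therefore
\begin{equation}
\frac d{ds}\Bigl(z_n^\pm-\sum\frac{c\,e^{i\Theta}}{i\Theta'}z\Bigr)=O(s^{\rho-1-\delta}),\qquad \sum\frac{c\,e^{i\Theta}}{i\Theta'}z=O(s^{\rho-\delta}). \tag{17}
\end{equation}

If $\rho\ge\delta$, integration gives $z_n^\pm=O(s^{\rho-\delta/2})$ for all $n$, so that $R-\delta/2$ is admissible. After finitely many repetitions we reach $\rho<\delta$. Then (17) shows that $z_n^\pm$ has a limit $a_n^\pm$. We may now take $\rho=0$, and (17) gives (10). If all the limits vanish, integration from infinity lowers $\rho$ by $\delta$ as often as we wish. This proves (a).

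\emph{Step 3: the simple zeros, for $\beta<1$.} Let $R$ be admissible on a small interval around $\theta_*$, and put $\xi=\theta-\theta_*$. Filtering (12) with $\xi^{l+1}\chi/F$ gives, by induction, $(\xi^l\chi)[u_n]=O(s^{R-l\beta})$. Take $\chi=1$ near $\theta_*$ and write $y_n^*=\chi[u_n]$. As $\beta\ge1/2$, the filter $\chi$ gives
\[
f_1(\xi\chi)[u_n]+\tfrac12f_2(\xi^2\chi)[u_n]=E_ns^{-\beta}y_n^*+\frac{i\sigma f_1}s(\Gamma y^*)_n+O(s^{R-1-\beta/2}).
\]
The filter $\xi\chi$ then gives $(\xi^2\chi)[u_n]=f_1^{-2}E_n^2s^{-2\beta}y_n^*+O(s^{R-1-\beta})$. Combining the two,
\[
(y_n^*)'=i\Sigma_n'y_n^*-\frac\sigma s(\Gamma y^*)_n+O(s^{R-1-\beta/2}).
\]
The functions $e^{-i\Sigma_n}y_n^*$ thus obey a system of the form (16), with $\rho=R$ and $\Theta=\Sigma_{n\pm2}-\Sigma_n$. Now $\Theta'$ is asymptotic to a non-zero multiple of $s^{-\beta}$. The argument of step 2 applies with $\min(1-\beta,\beta/2)$ in place of $\delta$. At $-\theta_*$ the phases change sign.

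\emph{Step 4: return to the lattice.} Choose $\chi\ge0$ whose translates by multiples of $2\pi$ add up to $1$, and which equals $1$ near the zeros of $F$ in $(-\pi,\pi)$. Then $\check\chi(0)=1$ and $\check\chi$ vanishes at the other integers, so $u_n(\nu)=\chi[u_n](\nu)$. By step 1, only those zeros contribute. This proves (b) and (c). $\square$

\medskip

\noindent IIIb. Existence of the solutions.

It remains to show that the amplitudes $a_n^\pm$ can be different from zero. Iterating (5) from initial data gives no polynomial bound, since each step applies the unbounded operator $K+U$. We use a duality argument instead, under the further condition
\begin{equation}
\phi\,W'(\phi)\ge2W(\phi). \tag{18}
\end{equation}
It holds for the quadratic potential of any mass, also with a positive quartic term added. It makes $W/\phi^2$ non-decreasing in $|\phi|$, so that $W\ge\frac12m^2\phi^2$.

\medskip

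\noindent\textbf{Theorem 2.} \emph{Assume (18).}

\emph{(a) Take $\nu_0$ so large that $F_{-r}+e_{-r}(\nu)\ne0$ for $\nu\ge\nu_0+r$. There is a tempered solution of (5) on $\nu\ge\nu_0+r$ for which any finite number of the $a_n^\pm$ take arbitrarily prescribed values.}

\emph{(b) Impose (5) at all sites $\nu\ge\nu_0$, omitting the terms with $\nu+j<\nu_0$, and suppose that its matrix is symmetric, as in (7). There is a tempered solution for which any finite number of the $a_n^+$ take arbitrarily prescribed values.}

\medskip

Part (a) applies to the non-symmetric equation of [3]. Part (b) gives infinitely many independent solutions of the improved dynamics, valid down to the smallest volume.

\medskip

\noindent\emph{Proof.} Let $\mathcal D$ be the space of sequences with values in $C_c^\infty(\mathbb R)$, supported on finitely many of the sites where (5) is imposed. Norms and scalar products without an argument $\nu$ include the sum over sites. The adjoint $P^\dagger$ again has the form (5), and $\Psi$ is a solution exactly when it is orthogonal to $P^\dagger\mathcal D$.

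We need two facts. In appendix A we construct approximate solutions $\Phi_n^\pm$, vanishing for small $\nu$, such that
\begin{equation}
\Phi_n^\pm=k_n^{-1/2}e^{\pm iS_n}\nu^{\sigma\Gamma}\bigl(h_n+O(\nu^{-\delta})\bigr),\qquad \|P^\dagger\Phi_n^\pm(\nu)\|=O(\nu^{-L}), \tag{19}
\end{equation}
with $L$ as large as we wish. For solutions with $R_0<L-1$ they satisfy
\begin{equation}
\langle P^\dagger\Phi_n^\pm,\Psi\rangle=\pm2i\,a_n^\pm . \tag{20}
\end{equation}
In appendix B we prove that there are $M\ge4$, $\nu_2$ and $C$ such that
\begin{equation}
\|\nu^{M/2-1}w\|\le C\|\nu^{M/2+1}P^\dagger w\|+C\sum_{\nu\le\nu_2}\|w(\nu)\|,\qquad w\in\mathcal D. \tag{21}
\end{equation}

Let $\mathcal H$ be the Hilbert space with norm $\|\nu^{M/2+1}f\|$. The elements of its dual $\mathcal H'$ are $O(\nu^{M/2+1})$. We take $L>M+2$, so that $P^\dagger\Phi_n^\pm\in\mathcal H$ and (20) holds for all solutions in $\mathcal H'$.

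Complete $\mathcal D$ in the norm $\|\nu^{M/2-1}w\|+\|\nu^{M/2+1}P^\dagger w\|$. This norm bounds $(K+U)w(\nu)$ at each site, and $K+U$ has compact resolvent. Hence $w\mapsto w(\nu)$ is compact. We now use Peetre's lemma [17]: a bounded operator $T$ between Banach spaces has closed range if $\|w\|\le C(\|Tw\|+\|T_1w\|)$ for some compact $T_1$. By (21), $P^\dagger$ maps the completion onto a closed subspace of $\mathcal H$.

Suppose the chosen amplitudes cannot be prescribed freely. Then they are linearly dependent on the solutions in $\mathcal H'$. By (20), there is a non-trivial finite combination $\Phi=\sum c_n^\pm\Phi_n^\pm$ with $P^\dagger\Phi$ orthogonal to all those solutions. Thus $P^\dagger\Phi$ lies in the closure of $P^\dagger\mathcal D$. The range being closed, there is a $w$ with
\[
P^\dagger g=0,\qquad g=\Phi-w,\qquad \|w(\nu)\|=O(1/\nu).
\]

In case (a), $g$ vanishes for $\nu<\nu_0+r$. The equation $P^\dagger g=0$ at the sites $\nu_0,\nu_0+1,\dots$ then gives successively $g=0$ everywhere. But $\Phi$ is unbounded by (19), because $S_n\to\infty$ and $S_n'\to0$. This contradicts $\Phi=w$.

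In case (b), only the $c_n^+$ occur. The operator $K+U$ is essentially self-adjoint on $C_c^\infty$, so $\langle g(\nu),(K+U)g(\nu)\rangle$ is real. Summing ${\rm Im}\langle g(\nu),Pg(\nu)\rangle=0$ over $\nu\le\Lambda$ and using the symmetry, we find that the flux vanishes:
\[
\sum_{j>0}\ \sum_{\nu\le\Lambda<\nu+j}\bigl(F_j+e_j(\nu)\bigr)\,{\rm Im}\langle g(\nu),g(\nu+j)\rangle=0 .
\]
The terms containing $w$ tend to zero as $\Lambda\to\infty$. The correction in (19) is a finite combination of the $h_l$ with symbols as coefficients, so
\[
\Phi(\nu+j)-\Phi(\nu)=ij\sum_nc_n^+k_n^{1/2}e^{iS_n}\nu^{\sigma\Gamma}h_n+o(\nu^{-\beta/4}).
\]
Hence ${\rm Im}\langle\Phi(\nu),\Phi(\nu+j)\rangle\to j\sum|c_n^+|^2$. As $\sum_{j>0}j^2F_j=-F''(0)/2=-1$, the flux tends to $-\sum|c_n^+|^2\ne0$, again a contradiction. $\square$

\medskip

\noindent IIIc. The Wheeler-De Witt equation.

For $\tilde\kappa\ge0$ consider the differential equation
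\begin{equation}
\bigl(\partial_s^2+\tilde\kappa\,\partial_s^4\bigr)\Psi+\Bigl(\frac{p_\phi^2}{2s^2}+s^\tau W\Bigr)\Psi=0 \tag{22}
\end{equation}
and its one-level version, of the kind integrated in [3],
\begin{equation}
Y''+\tilde\kappa\,Y''''+E_ns^{-\beta}Y=0 . \tag{23}
\end{equation}
The usual Wheeler-De Witt equation has $\tilde\kappa=0$. We say that $Y$ \emph{matches} $y_n$ if $y_n-Y=o(s^{\beta/4})$, that is, if the difference is small compared with the waves in (10). Note that $\beta>2/3$ is equivalent to $\alpha>1/8$.

\medskip

\noindent\textbf{Theorem 3.} \emph{Let the $y_n$ be the slow parts of a tempered solution of (5).}

\emph{(a) If $\alpha>1/8$ or $\tilde\kappa=\kappa$, each $y_n$ is matched by a solution of (23). If $\alpha>1/8$, $\tilde\kappa=0$ and (18) holds, any finite number of the $y_n$ are matched by the level amplitudes of one exact solution of (22).}

\emph{(b) If $\alpha\le1/8$, $\tilde\kappa\ne\kappa$ and $(a_n^+,a_n^-)\ne0$, then $y_n$ is matched by no solution of (23), and by the $n$-th level amplitude of no tempered solution of (22).}

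\medskip

\noindent\emph{Proof.} Let $\tilde S_n$ be the phase (9) with $\tilde\kappa$ in place of $\kappa$. The difference
\begin{equation}
\Delta(s)=\tilde S_n-S_n=\tfrac12(\tilde\kappa-\kappa)E_n^{3/2}\int_1^st^{-3\beta/2}dt \tag{24}
\end{equation}
converges in case (a) and diverges in case (b).

Since $s^{-\sigma\Gamma}\partial_ss^{\sigma\Gamma}=\partial_s+\sigma\Gamma/s$, the level amplitudes of (22) obey (12), with $F=\theta^2-\tilde\kappa\theta^4$, $D=-i\partial_s$ and derivatives in place of shifts. So does (23), without the couplings. We replace the sum in (8) by an integral. Then steps 1 and 2 above, and the construction of approximate solutions in appendix A, hold for both equations with the phases $\tilde S_n$.

We next exhibit energies $e$ with $|e'|\le Ce/s$ for large $s$. For $\tilde\kappa=0$ we take $|Y'|^2+E_ns^{-\beta}|Y|^2$ in (23), and $\|\partial_s\Psi\|^2+\langle\Psi,(p_\phi^2/2s^2+s^\tau W)\Psi\rangle$ in the wave equation (22). For (23) with $\tilde\kappa>0$, let $\omega_1^2<\omega_2^2$ be the roots of $\omega^2-\tilde\kappa\omega^4=E_ns^{-\beta}$, and put
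\[
e=\sum_{i\ne j}\bigl(\omega_i^2|Y''+\omega_j^2Y|^2+|Y'''+\omega_j^2Y'|^2\bigr).
\]
This is conserved when the $\omega_i$ are constant, and it controls $s^{-\beta}|Y|^2+|Y'|^2$. As $(\omega_i^2)'=O(s^{-1-\beta})$, we have $|e'|\le Ce/s$ here too.

In these three cases, finite energy solutions are therefore tempered, and the propagator from $s_1$ back to $s<s_1$ has energy norm at most $(s_1/s)^C$. Given an approximate solution with error $O(s^{-L})$, $L$ large, Duhamel's integral from infinity converges. It yields an exact solution with the same leading term. Absorbing the limit of $\Delta$ into the amplitudes proves (a).

For (b), suppose that $Y$ matches $y_n$. Then so does its slow part, which has the form (10) with phase $\tilde S_n$ and some amplitudes $c^\pm$. Thus
\[
(a_n^+-c^+e^{i\Delta})e^{iS_n}+(a_n^--c^-e^{-i\Delta})e^{-iS_n}\to0 .
\]
Over one period of $e^{iS_n}$ the variation of $\Delta$ tends to zero. Each bracket must therefore tend to zero separately. Since $\Delta$ is continuous and diverges, this forces $c^\pm=a_n^\pm=0$. $\square$

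\medskip

For the model of [3], one lattice step corresponds to $\frac23\mu_0\gamma l_{pl}^2$ in the variable $p$. Up to corrections of relative order $p^{-2}$, equation (22) with $\tilde\kappa=\kappa$ reads
\begin{equation}
\frac23l_{pl}^4(\sqrt p\,\psi)''+\frac2{27}\gamma^2\Bigl(\frac43+\gamma^2\Bigr)\mu_0^2l_{pl}^8(\sqrt p\,\psi)''''=-16\pi G\hat H_\phi\psi . \tag{25}
\end{equation}
Such corrections, among them the factor $f(p)$ of [3], only change the $g_{njl}$ in (12), and do not affect the phases.

The coefficient in [3] corresponds to $\tilde\kappa=\kappa-\frac1{12}$. It omits the fourth derivative contained in the second difference. By (24), the resulting phase error grows as $\frac16E_n^{3/2}\nu^{1/4}$. On the fixed lattice a fourth derivative is required in the standard regularization as well, where $\kappa=\frac1{12}$. This is compatible with the local approximation of [2], since the error is small at each step and only accumulates.

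\bigskip

\noindent IV. \underline{The classical action and equations of motion}.

Treating $\theta$ as an auxiliary variable, and with lapse $N$, consider
\begin{equation}
S=\int dt\,\Bigl[-\theta\dot\nu+N\nu^\beta F(\theta)+\frac{\dot\phi^2}{4N\nu^\beta A}-N\nu^\beta BW\Bigr]. \tag{26}
\end{equation}
The momentum of $\nu$ is $-\theta$, and variation of $N$ gives $F(\theta)=Ap_\phi^2+BW$. With the function (6), this is the classical form of (5); in the improved dynamics it is the effective constraint of [5]. With $F=\theta^2-\kappa\theta^4$, and the leading terms of $A$ and $B$, its quantization is (22) with $\tilde\kappa=\kappa$, fourth derivative included.

In the quartic case we can eliminate $\theta$ in closed form, by the Legendre transformation which Date and Sengupta [18] applied to the standard model. Variation of $\theta$ gives $h\equiv\dot\nu/(N\nu^\beta)=2\theta-4\kappa\theta^3$. On the branch through the origin, for $h^2<8/(27\kappa)$, the triple angle formula yields
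\[
\theta(h)=\sqrt{\frac2{3\kappa}}\,\sin\Bigl[\frac13\arcsin\Bigl(\sqrt{\frac{27\kappa}8}\,h\Bigr)\Bigr].
\]
The gravitational lagrangian is then
\begin{equation}
L_{grav}=-N\nu^\beta\bigl[\theta(h)^2-3\kappa\,\theta(h)^4\bigr]=-N\nu^\beta\Bigl[\frac{h^2}4+\frac{\kappa h^4}{16}+O(h^6)\Bigr]. \tag{27}
\end{equation}
A term quartic in the velocity, as suggested in [3], is thus the first correction of an infinite series.

Put $N=1$ and drop the corrections of order $\nu^{-2}$. Let $H=\sigma\dot\nu/3\nu$ be the Hubble rate and $\varrho=\frac12\dot\phi^2+W$ the density. Variation of $\phi$ gives $\ddot\phi+3H\dot\phi+W'=0$. The constraint is $\theta^2-\kappa\theta^4=\nu^\tau\varrho$, so that $1-2\kappa\theta^2=\sqrt{1-Z}$ with $Z=4\kappa\nu^\tau\varrho$. Inserting this in $h=2\theta(1-2\kappa\theta^2)$, we get
\begin{equation}
H^2=\frac{8\pi G}3\varrho\;\frac{2(1-Z)}{1+\sqrt{1-Z}}=\frac{8\pi G}3\varrho\Bigl[1-(1+3\lambda)\frac\varrho{\varrho_c}+\dots\Bigr]. \tag{28}
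\end{equation}
In our units $8\pi G/3=4\sigma^2/9$ and $\varrho_c=4\nu^{-\tau}$; in ordinary units $\varrho_c=3/(8\pi G\gamma^2\bar\mu^2p)$. The Friedmann equation of the untruncated function (6), in the improved dynamics, was obtained in [19], and covariant actions for it are studied in [20].

Theorem 1 ties this classical dynamics to the exact quantum solutions. At fixed matter energy $\nu^\sigma\varrho=E_n$, the small positive root of $F(\theta)=E_n\nu^{-\beta}$ is $k_n+O(\nu^{-5\beta/2})$, for either choice of $F$. The error is integrable. Hence $S_n$ is the Hamilton-Jacobi function $\int\theta\,d\nu$, up to a constant and $o(1)$. In the same way $\Sigma_n$ belongs to the root near $\theta_*$ of the untruncated constraint. On the fixed lattice, this second branch has a scale factor asymptotically linear in time.

\bigskip

\noindent V. \underline{Summary}.

We have obtained the large volume limit of lqc with a massive scalar field as a statement about exact solutions, keeping the coupling between all oscillator levels. The slow part of every tempered solution has the form (10), and under (18) solutions with non-zero amplitudes exist for every mass. The usual Wheeler-De Witt equation gives the right waves precisely when $\alpha>1/8$, which includes the improved dynamics. For $\alpha\le1/8$ the fourth-order equation does so, provided its coefficient is $(1+3\lambda)/12$. It follows from the action (26)-(27).

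Our estimates are not uniform in the level $n$, and we have not constructed a physical inner product. These questions remain open, as do the asymptotics of the de Sitter branch and the extension of theorem 2 to potentials violating (18).

\bigskip

\noindent\underline{Appendix A}

We construct $\Phi_n^+$ and take its complex conjugate for $\Phi_n^-$. We drop the index $n$ from $k$ and $S$. Let $v=\sum v_l(s)h_l$ be a finite sum whose coefficients are symbols of order $d$. Then
\[
e^{-iS(s)}(e^{iS}v)(s+j)=e^{ijk}\bigl(v+jv'+\tfrac i2j^2k'v\bigr)+\hbox{order }(d-2).
\]
Moreover $F(k)-E_ns^{-\beta}$ has order $-3\beta$. The expansions that led to (12) now give
\begin{align}
\bigl(e^{-iS}s^{-\sigma\Gamma}P^\dagger s^{\sigma\Gamma}e^{iS}v\bigr)_l={}&(E_n-E_l)s^{-\beta}v_l-2ik^{1/2}(k^{1/2}v_l)'-\frac{2i\sigma k}s(\Gamma v)_l\notag\\
&-W_3s^{-1-\beta/2}(x^3v)_l+\hbox{order }(d-q). \tag{29}
\end{align}
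Only finitely many $l$ occur, and all terms are symbols, up to a remainder in $L^2$ of any prescribed order. We call the right side of (29) the error of $v$. An error with components $\epsilon_l$ of order $d_1$ can be reduced in two ways.

(i) For $l\ne n$, add $s^\beta\epsilon_l/(E_l-E_n)$ to $v_l$. This removes $\epsilon_l$ and creates errors of order $d_1-1+\beta/2\le d_1-\delta$.

(ii) If $d_1<-1-\beta/4$, add $\frac i2k^{-1/2}\int_s^\infty k^{-1/2}\epsilon_n$ to $v_n$. This term has order $d_1+1+\beta/2$ and removes $\epsilon_n$. It creates errors of order $d_1$ in the components $l\ne n$, and of order $d_1-\delta$ in the component $n$.

Start with $v=k^{-1/2}h_n$. Its error has order $-1-\beta/4$ for $l\ne n$, and order $-1-\beta/4-\delta$ for $l=n$. After (i), all the components have the latter order. Each further application of (ii) followed by (i) gains $\delta$. All the corrections have order at most $\beta/4-\delta$. Finitely many steps give (19), and we set the result to zero for small $\nu$.

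To prove (20), let $\zeta$ be smooth, equal to $1$ below $1$ and to $0$ above $2$, and put $\zeta_\Lambda=\zeta(\nu/\Lambda)$. Since $P\Psi=0$,
\[
\langle\zeta_\Lambda P^\dagger\Phi_n^\pm,\Psi\rangle=-\langle[P^\dagger,\zeta_\Lambda]\Phi_n^\pm,\Psi\rangle .
\]
Up to a remainder of any prescribed order, the same expansions give
\[
s^{-\sigma\Gamma}[P^\dagger,\zeta_\Lambda]\Phi_n^\pm=e^{\pm iS}\Bigl(\mp2i\zeta_\Lambda'k^{1/2}h_n+\sum_lg_lh_l\Bigr).
\]
The finitely many $g_l$ are symbols of order $-1-\beta/4-\delta$, uniformly in $\Lambda$, supported in $[\Lambda-r,2\Lambda+r]$.

Each component $c(s)$ of this expression has $c^{(j)}=O(\Lambda^{-j\beta/2})$. The kernel $\check\chi_0$ has unit integral and vanishing higher moments. Taylor's formula therefore gives
\[
\int\bar c(s)\check\chi_0(s-\nu)\,ds=\bar c(\nu)+O\bigl((\Lambda+\nu)^{-\infty}\bigr),
\]
and so $\sum_\nu\bar c\,u_l=\int\bar c\,y_l\,ds+o(1)$. We now insert (10). The $g_l$ and the error in (10) contribute $O(\Lambda^{-\delta})$, and $\int\zeta_\Lambda'e^{\mp2iS}ds\to0$ after an integration by parts. Since $\int\zeta_\Lambda'\,ds=-1$, we find $\langle[P^\dagger,\zeta_\Lambda]\Phi_n^\pm,\Psi\rangle\to\mp2ia_n^\pm$. This proves (20).

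\bigskip

\noindent\underline{Appendix B}

We prove (21) by a discrete version of the multiplier method of Friedrichs and Morawetz for equations of mixed type [21]. It suffices to show that
\begin{equation}
\|\nu^{M/2-1}w\|\le C\|\nu^{M/2+1}P^\dagger w\| \tag{30}
\end{equation}
for $w\in\mathcal D$ supported in $\nu\ge\nu_1$, with $\nu_1$ large. Indeed, cutting a general $w$ at $\nu_1$ only produces terms bounded by the last sum in (21), with $\nu_2=\nu_1+r$.

\emph{Notation.} Write $P^\dagger=P_0+P_1$, where $P_0=F(D)-K-U$ and $P_1$ has coefficients $O(\nu^{-2})$. Put
\[
v=\nu^{(M-1)/2}w,\quad X=A^{1/2}p_\phi v,\quad Y=(BW)^{1/2}v,\quad \tilde Y=\nu^{-1}A^{-1/2}\phi v,
\]
\[
\mathcal E=\|X\|^2+\|Y\|^2+\|F'(D)v\|^2 .
\]
From $W\ge\frac12m^2\phi^2$ and the oscillator bound $K+U\ge m\sqrt{AB/2}$ we get
\begin{equation}
\|\tilde Y\|\le\frac3m\nu_1^{-\tau/2}\|Y\|,\qquad \|\nu^{-1/2}v\|^2\le\|\nu^{-\beta/2}v\|^2\le C\mathcal E . \tag{31}
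\end{equation}
We write $\simeq$ for equality of quadratic forms up to $O(\nu_1^{-1/2})\mathcal E$. By (31), this allows us to drop difference operators with coefficients $O(\nu^{M-3})$. We may also drop those with coefficients $O(\nu^{M-2})$ times $K$, $U$ or $J/\nu$, where $J=\frac12(\phi p_\phi+p_\phi\phi)$.

\emph{The multiplier.} For a real trigonometric polynomial $f$, define the symmetric operator
\[
(\{\nu^df\}w)(\nu)=\sum_jf_j\,(\nu+j/2)^d\,w(\nu+j).
\]
With a constant $\varepsilon$ and a real trigonometric polynomial $\ell$, to be chosen below, let $\mathcal A=\{\nu^MF'\}+\varepsilon\nu^{M-1}J$ and $\mathcal M=2i\mathcal A-\{\nu^{M-1}\ell\}$. Then
\[
Q\equiv{\rm Re}\langle P_0w,\mathcal Mw\rangle=\langle w,i[P_0,\mathcal A]w\rangle-{\rm Re}\langle P_0w,\{\nu^{M-1}\ell\}w\rangle .
\]
Expanding the coefficients about the midpoint of each shift, we find
\begin{align*}
i[F(D),\{\nu^MF'\}]&\simeq M\{\nu^{M-1}F'^2\},\\
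{\rm Re}\,F(D)\{\nu^{M-1}\ell\}&\simeq\{\nu^{M-1}\ell F\},\\
\{\nu^{M-1}f\}&\simeq\nu^{(M-1)/2}f(D)\nu^{(M-1)/2},\\
-i[K+U,\{\nu^MF'\}]&\simeq\{\nu^{M-1}F''\}(\tau U-2K),\\
i[F(D),\nu^{M-1}J]&\simeq(M-1)\{\nu^{M-2}F'\}J .
\end{align*}
In the first three lines the terms of order $\nu^{M-2}$ cancel, by symmetry about the midpoint. Condition (18) also gives
\[
-i[K+U,J]=-2K+B\phi W'\ge2U-2K .
\]
Altogether, up to $O(\nu_1^{-1/2})\mathcal E$,
\begin{equation}
Q\ge\langle v,G_0(D)v\rangle+\langle X,G_1(D)X\rangle+\langle Y,G_2(D)Y\rangle+\varepsilon(M-1){\rm Re}\langle F'(D)X,\tilde Y\rangle, \tag{32}
\end{equation}
where
\[
G_0=MF'^2-\ell F,\qquad G_1=\ell-2F''-2\varepsilon,\qquad G_2=\ell+\tau F''+2\varepsilon .
\]

\emph{Positivity.} Let $F_m$ be the maximum of $F$. With $b=\sin^2(\theta/2)$ we have $F'^2=16b(1-b)(1-2\lambda b)^2$. For $\lambda=0$, $F_m-F=4(1-b)$. For $\lambda>1$, $F_m-F=(1-2\lambda b)^2/\lambda$. In both cases
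\begin{equation}
F\,(F_m-F)\le F'^2, \tag{33}
\end{equation}
and $F''$ has the same value $-\eta<0$ at all the maxima. For $0<\varepsilon_1\le\eta/6$ we choose
\[
\varepsilon=\frac{\tau\eta}2+\varepsilon_1,\qquad \ell=C_1(F_m-F)+\frac M{2F_m}F'^2-\varepsilon_1,\qquad M=2C_1+4,
\]
with $C_1F_m\ge\eta$. Where $F<0$ we have $\ell\ge0$. Where $F\ge0$, (33) gives $\ell F\le(C_1+M/2)F'^2$. Hence $G_0\ge F'^2$ everywhere. Next,
\[
G_1-\frac M{2F_m}F'^2\ge C_1(F_m-F)-2F''-\frac32\eta,\qquad G_2\ge C_1(F_m-F)+\tau(F''+\eta)+\varepsilon_1 .
\]
At the maxima of $F$ the right sides equal $\eta/2$ and $\varepsilon_1$. For large $C_1$, independent of $\varepsilon_1$, the first is at least $\eta/4$ everywhere. The last term of (32) is bounded in modulus by
\[
\frac M{2F_m}\|F'(D)X\|^2+c_2\|Y\|^2,\qquad c_2=\frac{9F_mM\varepsilon^2}{2m^2}\,\nu_1^{-\tau}.
\]

We need $G_2\ge\varepsilon_1/2$ and $c_2\le\varepsilon_1/4$. If $\tau>0$, fix $\varepsilon_1=\eta/6$, take $C_1$ large enough for the first condition, and then $\nu_1$ large enough for the second. If $\tau=0$, the first condition is automatic and $\varepsilon=\varepsilon_1$. We then fix $C_1$ and take $\varepsilon_1$ small. In either case, Plancherel's theorem and (32) give $Q\ge c\,\mathcal E$, with $c>0$, for all large $\nu_1$.

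\emph{Conclusion.} The term with $P_1$ is negligible. Indeed,
\[
|\langle P_1w,\{\nu^MF'\}w\rangle|\le C\|v/\nu\|\bigl(\|F'(D)v\|+\|v/\nu\|\bigr)=O(\nu_1^{-1/2})\mathcal E,
\]
and the other terms of $\langle P_1w,\mathcal Mw\rangle$ are of the kinds already dropped. Hence $\mathcal E\le C|\langle P^\dagger w,\mathcal Mw\rangle|$.

It remains to bound $Jw$. At each site,
\[
{\rm Re}\langle(K+U)w,\phi^2w\rangle\ge A\bigl(\|\phi p_\phi w\|^2-\|w\|^2\bigr)+\tfrac12m^2B\|\phi^2w\|^2 .
\]
As $AB\sim\frac12\nu^{-2\beta}$, this gives $\|Jw(\nu)\|\le C\|w(\nu)\|+C\nu^\beta\|(K+U)w(\nu)\|$. The sum $K+U+P^\dagger$ is a bounded difference operator, and $\beta\le1$. Therefore
\[
\mathcal E\le C\|\nu^{M/2+1}P^\dagger w\|\bigl(\|\nu^{M/2-1}w\|+\|\nu^{M/2-1}P^\dagger w\|\bigr).
\]
By (31), $\|\nu^{M/2-1}w\|^2\le C\mathcal E$, and (30) follows.

\bigskip

\noindent REFERENCES

[1] M. Bojowald, Class. Quant. Grav. \textbf{19} (2002), 2717; gr-qc/0202077.

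[2] A. Ashtekar, M. Bojowald and J. Lewandowski, Adv. Theor. Math. Phys. \textbf{7} (2003), 233; gr-qc/0304074.

[3] A. B. Henriques, ``Loop quantum cosmology and the Wheeler-De Witt equation'', gr-qc/0601134.

[4] A. Ashtekar, T. Paw{\l}owski and P. Singh, Phys. Rev. \textbf{D74} (2006), 084003; gr-qc/0607039.

[5] J. Yang, Y. Ding and Y. Ma, Phys. Lett. \textbf{B682} (2009), 1; arXiv:0904.4379.

[6] M. Assanioussi, A. Dapor, K. Liegener and T. Paw{\l}owski, ``Emergent de Sitter epoch of the Loop Quantum Cosmos: a detailed analysis'', arXiv:1906.05315.

[7] W. Kami\'nski and T. Paw{\l}owski, ``Cosmic recall and the scattering picture of Loop Quantum Cosmology'', arXiv:1001.2663.

[8] D. A. Craig, ``Dynamical eigenfunctions and critical density in loop quantum cosmology'', arXiv:1207.5601.

[9] M. Kowalczyk and T. Paw{\l}owski, ``Regularizations and quantum dynamics in loop quantum cosmology'', arXiv:2212.12527.

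[10] T. Paw{\l}owski, R. Pierini and E. Wilson-Ewing, ``Loop quantum cosmology of a radiation-dominated flat FLRW universe'', arXiv:1404.4036.

[11] S. Saini and P. Singh, ``Von Neumann stability of modified loop quantum cosmologies'', arXiv:1901.01279.

[12] W. Nelson and M. Sakellariadou, ``Lattice Refining LQC and the Matter Hamiltonian'', arXiv:0707.0588.

[13] A. Ashtekar, B. Elizaga Navascu\'es and J. Olmedo, ``Loop Quantum Cosmology: A Review of the Current Status'', arXiv:2612.10143.

[14] C. Kiefer, Phys. Rev. \textbf{D38} (1988), 1761.

[15] S. P. Kim, gr-qc/9511038; F. Embacher, ``Quantum cosmology in the energy representation'', gr-qc/9605021.

[16] W. A. Harris and D. A. Lutz, J. Math. Anal. Appl. \textbf{51} (1975), 76.

[17] J. Peetre, Comm. Pure Appl. Math. \textbf{14} (1961), 711.

[18] G. Date and S. Sengupta, ``Effective Actions from Loop Quantum Cosmology: Correspondence with Higher Curvature Gravity'', arXiv:0811.4023.

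[19] B.-F. Li, P. Singh and A. Wang, Phys. Rev. \textbf{D97} (2018), 084029; arXiv:1801.07313.

[20] A. Delhom, G. J. Olmo and P. Singh, ``A diffeomorphism invariant family of metric-affine actions for loop cosmologies'', arXiv:2302.04285.

[21] K. O. Friedrichs, Comm. Pure Appl. Math. \textbf{11} (1958), 333; C. S. Morawetz, Comm. Pure Appl. Math. \textbf{11} (1958), 315.

\end{document}
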